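# Many longest paths and cycles intersect in chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in any family of longest paths of a connected chordal graph, or of longest cycles of a 2-connected chordal graph, a constant fraction of the members have a common vertex. The constant is absolute.

## 1 Introduction

Two longest paths of a connected graph always meet, and so do two longest cycles of a 2-connected graph. Gallai asked whether all longest paths meet, and Walther [15] showed that they need not. Walther and Zamfirescu then asked whether a bounded number of vertices can meet them all. Wang and Zhao [16] recently refuted this: $\Omega(\log n)$ vertices can be necessary in an $n$-vertex graph, while $O(\sqrt n)$ always suffice [12]. Small families are also poorly understood. Six longest paths can have empty intersection [17], and whether three can is a well-known question.

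A common vertex does exist in several classes with a tree structure. Gutiérrez [5] proved this for longest cycles in partial 3-trees. For longest paths it holds in interval graphs [1] and dually chordal graphs [8], and Balister, Győri, Lehel and Schelp [1] asked about all chordal graphs. The published bounds on the number of vertices needed in a chordal graph grow with its clique number [2, 6] or with its order. In the latter direction, Long, Milans and Wigal [10] obtained $O(\log^2 n)$ for paths and $O(\log n)$ for cycles.

In this paper we prove a bound that depends on neither parameter, for the fractional version of the problem. For every probability distribution on the longest paths of a connected chordal graph, some vertex has probability greater than $1/(2\cdot10^6)$ of lying on the path. The same holds for longest cycles in the 2-connected case (Theorem 4.2). Consequently, $O(\log(1/\delta))$ vertices meet all but a $\delta$ fraction of any family of longest paths. Moreover, any $4\cdot 10^6$ longest paths include three with a common vertex. We conjecture that a constant bound holds in all graphs, but we do not prove this.

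The proof starts from a bag that meets all longest paths or cycles, as in [13]. The idea of building a cycle from an Euler tour of the tree, with disjoint vertices representing its edges, comes from work on tough chordal graphs [3, 9]. Here those vertices are found from the distribution itself, and the tour collects pieces of many independently sampled paths or cycles.

Sections 2 and 3 introduce the notions we need on paths, cycles and tree decompositions. Section 4 states the main lemma and derives the theorem from it. Section 5 proves the main lemma, using two auxiliary lemmas proved in Section 6. Section 7 gives an extension and a conjecture. Graphs are finite and simple, and undefined notation follows [4].

## 2 Paths and Cycles

Throughout, $\mathcal L$ is either the family of longest paths of a connected graph $G$, or the family of longest cycles of a 2-connected graph $G$. We call its elements *members*. The following fact is standard.

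**Proposition 2.1.** *Any two members have a common vertex.*

Given a probability distribution $\mu$ on $\mathcal L$, let $p(v)$ be the probability that a random member contains $v$. A *fractional transversal* is a nonnegative weighting of $V(G)$ in which every member has weight at least 1. By linear programming duality, there is one of total weight at most $1/c$ if and only if every distribution has a vertex with $p(v)\ge c$.

Let $O\subseteq V(G)$, and let $P$ be a path or cycle with at least two vertices in $O$. A *piece* of $P$ is a subpath with two distinct ends in $O$ and with at least one internal vertex, but with no internal vertex in $O$.

If $P$ is a path, its *tips* are its first and last vertices in $O$, and its *core* is the subpath between them. Its *legs* are the two subpaths that join an end of $P$ to the nearer tip. If $P$ is a cycle, its core is $P$ itself. We write $K(P)$ for the vertex set of the core. Every vertex of $K(P)\setminus O$ is internal to exactly one piece.

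## 3 Tree Decomposition and Stations

From now on $G$ is chordal, so it has a tree decomposition $(T,\{V_t\})$ whose bags are cliques [4, Chapter 12]. Fix such a decomposition and a distribution $\mu$ on $\mathcal L$, and put
$$\theta=\frac1{128},\qquad \varepsilon=\frac1{2\cdot10^6}.$$

The nodes whose bags contain a vertex $v$ form a subtree of $T$. We say that $v$ *covers* the nodes and edges of this subtree, and that a set of vertices covers whatever its elements cover. A connected subgraph of $G$ covers a subtree of $T$.

**Proposition 3.1.** *Let $s,t$ be distinct nodes, and suppose that $W\subseteq V(G)$ covers every edge of the path of $T$ between them. Then $G[W]$ has a path whose first vertex is in $V_s$ and whose last vertex is in $V_t$.*

*Proof.* For each edge, choose a vertex of $W$ that covers it. The vertices chosen for consecutive edges share a bag, so they are equal or adjacent. ∎

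By Proposition 2.1 and the Helly property of subtrees, some node $r$ is covered by every member. Root $T$ at $r$, and regard $r$ as the highest node. The *top* of a vertex is the highest node that it covers. A member *visits* a set $X$ of nodes if it has a vertex whose top is in $X$. Let $h(X)$ be the probability that a random member visits $X$.

We choose some nodes, called *stations*, working from the leaves upwards. When we reach a node $t$, let $X(t)$ consist of the nodes that can be reached by going down from $t$ without entering a station already chosen. We make $t$ a station if at least one of the following holds:

- $t=r$;
- $h(X(t))\ge\theta$, in which case $t$ is *heavy*;
- at least two stations are children of nodes of $X(t)$.

Let $U$ be the set of stations. For $u\in U\setminus\{r\}$, let $u^+$ be the nearest station above $u$. The *spine* $S_u$ is the path of $T$ from $u$ to $u^+$. A *region* is a component of $T-U$.

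**Proposition 3.2.**

*(a) Every region $R$ satisfies $h(R)<\theta$, and at most one station is a child of a node of $R$.*

*(b) Every station other than $r$ is heavy or is equal to $u^+$ for at least two stations $u$.*

*Proof.* A region equals $X(t)$ for its highest node $t$, and $t$ was not chosen. This gives (a). For a station $t$, the stations that are children of nodes of $X(t)$ are exactly the stations $u$ with $u^+=t$. This gives (b). ∎

By (a), the spines form a subdivision of the tree on $U$ with edges $uu^+$. A region either contains the interior of exactly one spine, or has just one neighbour in $T$. In the first case we call it *the region of* that spine. In the second case we call it *pendant*.

## 4 Proof of the main theorem

The main lemma says that if no vertex is popular, then the core of a random member can be replaced by something larger.

**Lemma 4.1.** *Suppose that $p(v)\le\varepsilon$ for every vertex $v$. Then there are a set $O$, containing at least two vertices of every member, and a random pair $(P,Y)$ with the following properties. The member $P$ has distribution $\mu$, the set $Y$ is a subset of $V(G)$, and:*

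*(i) If the members are cycles, then $|Y|\le2$ or some cycle of $G$ contains $Y$. If they are paths, then $Y$ is disjoint from $V(P)\setminus K(P)$ and some path of $G$ contains both sets.*

*(ii) $\mathbb E|Y|\ \ge\ |O|/3+\mathbb E|K(P)\setminus O|$.*

**Theorem 4.2.** *Let $G$ be a connected chordal graph and $\mathcal L$ its family of longest paths, or let $G$ be a 2-connected chordal graph and $\mathcal L$ its family of longest cycles. For every probability distribution on $\mathcal L$, some vertex lies on a random member with probability greater than $1/(2\cdot10^6)$.*

*Proof.* Suppose not, and apply Lemma 4.1. Since $P$ is longest, (i) gives $|Y|\le|K(P)|$ in every outcome. By (ii),
$$\frac{|O|}3\ \le\ \mathbb E|K(P)\cap O|\ =\ \sum_{v\in O}p(v)\ \le\ \varepsilon|O|.$$
This is impossible, because $O$ is nonempty. ∎

**Corollary 4.3.** *Let $G$ and $\mathcal L$ be as in Theorem 4.2, and let $C=2\cdot10^6$.*

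*(a) $\mathcal L$ has a fractional transversal of total weight at most $C$.*

*(b) Among any $N\ge1$ members, more than $N/C$ have a common vertex. In particular, any $2C$ members include three with a common vertex.*

*(c) For $0<\delta<1$, some set of at most $\lceil C\ln(1/\delta)\rceil$ vertices meets all but a $\delta$ fraction of any given family of members. Any $N$ members can all be met by at most $1+C\ln N$ vertices.*

*Proof.* Part (a) follows by duality, and (b) by taking the uniform distribution. For (c), apply (b) repeatedly to the members not yet met. After $k$ steps, at most a fraction $e^{-k/C}$ of them remains. ∎

## 5 Proof of the main lemma

Assume throughout this section that $p(v)\le\varepsilon$ for every $v$.

A *route* of a spine is a set of vertices that covers all its edges. Lemma 6.2 provides 161 routes for each spine $S_u$, with all routes of all spines pairwise disjoint. Of these, 80 are called *coarse* and 80 are called *fine*. The remaining route is a set $\{w_1,\dots,w_k\}$, and it comes with distinct nodes $u=b_0,b_1,\dots,b_k=u^+$ in this order on $S_u$. The subpath from $b_{i-1}$ to $b_i$ is a *window*. It is covered by $w_i$, which we call its *key*. The routes satisfy:

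- **(R1)** Every vertex of a coarse route of $S_u$ covers some $b_i$.
- **(R2)** No vertex of a fine route of $S_u$ covers both some $b_{i-1}$ and a node of $S_u$ above $b_i$.

The *gates* are the stations and the ends of all windows. Let $O$ be the union of the bags of the gates. Vertices in $O$ are *outer*, and all others are *inner*. Keys and vertices of coarse routes are outer.

Call a component of $T$ minus the gates a *zone*. A connected set of inner vertices covers nodes of only one zone. We say that it *lies in* that zone, and in the region containing that zone.

A zone is either a pendant region or is contained in the region of a spine. In the second case, all its neighbours are ends of one window of that spine. Fix such a window and call it the *window of the zone*. In particular, a zone that contains the interior of a window is assigned that window.

**Claim 1.** *Every member has at least two outer vertices.*

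*Proof.* Every member meets $V_r$. Suppose that a member $Q$ has only one outer vertex $z$. Then $Q-z$ has at most two components, each lying in one region. By Proposition 2.1, every member contains $z$ or visits one of these regions. Hence $1\le\varepsilon+2\theta$, which is false. ∎

The zone, region and window of a piece are those of its interior. Each end of a piece covers a node of the zone and also a gate, so it covers a neighbour of the zone.

**The random choices.** Make the following choices independently.

1. Choose $P$ according to $\mu$.
2. For each spine, choose four coarse routes and one fine route uniformly at random. These routes and their vertices are *reserved*. Each vertex is reserved with probability at most $1/20$.
3. Toss a fair coin for each window.
4. For each region $R$, choose at most one member $P_R$, taking each member $Q$ that visits $R$ with probability $\mu(Q)/\theta$. This is possible because $h(R)<\theta$. Make each piece of $P_R$ with region $R$ a *candidate*, independently with probability $1/8$.

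A spine is *blocked* if it has a region and $P$ visits that region. A window is *open* if its coin shows heads, its key is not on $P$, and its spine is not blocked. Otherwise it is *closed*. A gate is *active* if it is a station or an end of an open window.

A candidate $X$ is *accepted* if all of the following hold.

- **(A1)** No other candidate shares an end with $X$, and neither end of $X$ is reserved or on $P$.
- **(A2)** $P$ does not visit the region of $X$.
- **(A3)** The window of $X$, if it has one, is open. Neither end of $X$ is the key of any other open window.

Distinct candidates have disjoint interiors, so the accepted pieces are pairwise disjoint.

Let $\mathcal E$ be the event that $P$ is a cycle or that neither tip of $P$ is reserved. Then $\Pr(\mathcal E)\ge9/10$. If $\mathcal E$ holds, let $Y$ consist of the internal vertices of the accepted pieces together with the bags of the active gates. Otherwise let $Y=\emptyset$.

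**Claim 2.** *Property (i) holds.*

*Proof.* We may assume that $\mathcal E$ holds. A *link* between gates $s$ and $t$ is a path of $G$ whose first vertex is in $V_s$ and whose last vertex is in $V_t$. We allow one-vertex paths, and if $s=t$ we call the link a *loop*.

A family of disjoint links can be viewed as a multigraph on the gates. Since bags are cliques, the links along a trail of this multigraph can be concatenated into a path of $G$. A closed trail gives a cycle, provided that its links contain at least three vertices in total.

We choose links as follows.

- Each accepted piece in a pendant region is a loop at the station adjacent to that region.
- For a blocked spine $S_u$, take a link between $u$ and $u^+$ inside one of its reserved coarse routes, by Proposition 3.1.
- On any other spine, consider each maximal run of consecutive closed windows. Take a link between the two ends of the run, using only vertices of the reserved fine route that cover an edge of the run.
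- For an open window, assign each end of each of its accepted pieces to an end of the window that it covers. These pieces become links. We arrange that the number of links between the two ends of the window is odd. If the key is an end of one of these pieces, it covers both ends of the window, so we assign it accordingly. Otherwise we add the key as a one-vertex link if necessary.

These links are disjoint. Indeed, a fine vertex used in two runs would cover edges on both sides of an open window, contrary to (R2). An inner fine vertex that we use lies in the zone containing the interior of a closed window, and by (A3) this zone has no accepted piece. All other vertices taken from routes are outer, so they can meet a piece only at an end. By (A1) and (A3), this happens only for the key of the piece's own window, which was dealt with above.

Thus consecutive active gates along each spine are joined by an odd number of links. The multigraph on the active gates is therefore connected. Every active gate that is not a station has even degree, and each spine contributes an odd number to the degree of each of its ends.

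*Suppose that the members are cycles.* For each spine, add a link between its ends inside an unused reserved coarse route. All degrees are now even. Add each still unused vertex in the bags of the active gates as a loop at one such gate. An Euler tour then gives a cycle containing $Y$, unless $|Y|\le2$.

*Suppose that the members are paths.* The vertices of $V(P)\setminus K(P)$ are inner and lie in regions visited by $P$. They are therefore not in $Y$ and not on any chosen link, by (A2) and our treatment of blocked spines. The tips of $P$ are not on any chosen link either. They are not reserved, they are not keys of open windows, and by (A1) they are not on accepted pieces.

Each tip covers a gate. If that gate is not a station, it lies on a spine $S_u$. In that case we use Proposition 3.1 to extend the corresponding leg, through an unused reserved coarse route, to a vertex of $V_u$. We obtain two disjoint extended legs, ending in the bags of stations $s_1$ and $s_2$.

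For each spine that is not on the path of $T$ between $s_1$ and $s_2$, add a link between its ends inside an unused reserved coarse route. We have used at most four coarse routes of each spine. Now all degrees are even, except those of $s_1$ and $s_2$ when $s_1\ne s_2$.

Add the still unused vertices of the bags of active gates as loops. The first extended leg, an Euler trail from $s_1$ to $s_2$, and the second extended leg together form the required path. ∎

**Claim 3.** *Property (ii) holds.*

*Proof.* Let $v\in O$. If $v$ covers a station, then $v\in Y$ whenever $\mathcal E$ holds. Otherwise $v$ covers an end of some window, and $v\in Y$ whenever that window is open and $\mathcal E$ holds. In both cases
$$\Pr(v\in Y)\ \ge\ \tfrac12\left(1-\varepsilon-\theta-\tfrac1{10}\right)\ >\ \tfrac13. \tag{1}$$

Now fix a member $Q$ and a piece $X$ of $Q$, with region $R$. With probability $\mu(Q)/(8\theta)$, we have $P_R=Q$ and $X$ is a candidate. Condition on this event, and consider what can go wrong.

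- At most two other pieces of $Q$ share an end with $X$. One of them is a candidate in $R$ with probability at most $1/4$.
- A member has at most two pieces ending at a given vertex. So a candidate in another region shares an end with $X$ with probability at most $2\cdot2\varepsilon/(8\theta)=64\varepsilon$.
- An end of $X$ is reserved with probability at most $1/10$, and $\mathcal E$ fails with probability at most $1/10$.
- With probability at most $\theta+3\varepsilon$, the member $P$ visits $R$, contains an end of $X$, or contains the key of the window of $X$.

These bounds sum to less than $1/2$.

Independently, with probability at least $1/8$, the coin of the window of $X$ (if it has one) shows heads, and the coins of the at most two other windows whose keys are ends of $X$ show tails. If this happens and none of the events listed above occurs, then $X$ is accepted and $\mathcal E$ holds.

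Hence the probability that $P_R=Q$, that $X$ is accepted, and that $\mathcal E$ holds is at least
$$\frac{\mu(Q)}{8\theta}\cdot\frac12\cdot\frac18=\mu(Q).$$
Multiplying by the number of internal vertices of $X$ and summing over all $Q$ and $X$ gives
$$\mathbb E|Y\setminus O|\ \ge\ \sum_{Q\in\mathcal L}\mu(Q)\,|K(Q)\setminus O|.$$
Together with (1), this proves (ii). ∎

Claims 1, 2 and 3 prove Lemma 4.1.

## 6 Proof of the auxiliary lemmas

It remains to construct the routes. We keep the assumption that $p(v)\le\varepsilon$ for every $v$, and use two known results.

- *Matroid union* [14, Chapter 42]. Let $\rho_1,\dots,\rho_k$ be the rank functions of matroids on a set $V$. The matroids have pairwise disjoint independent sets, each of size $M$, if and only if
$$|Z|+\sum_{j}\min\{M,\rho_j(V\setminus Z)\}\ge kM\quad\text{for every }Z\subseteq V.$$
- *Haxell's theorem* [7]. If the vertices of a graph of maximum degree at most $\Delta\geq 1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

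For $u\in U\setminus\{r\}$, a vertex is *private to $u$* if its top lies on $S_u-u^+$. The paths $S_u-u^+$ are disjoint, so a vertex is private to at most one station.

A *lane of $u$* is a path from $V_u$ to $V_{u^+}$ in which every vertex except the last is private to $u$. The last vertex is the *head* of the lane, and a lane may consist of its head alone. Every lane of $u$ covers all edges of $S_u$.

Conversely, every set that covers the edges of $S_u$ contains a lane of $u$. To see this, apply Proposition 3.1 to those of its vertices that cover an edge of $S_u$, and stop the resulting path at its first vertex in $V_{u^+}$.

**Lemma 6.1.** *One can choose 321 lanes of each station other than $r$ so that all the chosen lanes are pairwise disjoint.*

*Proof.* Put $M=4\cdot321$. We first find $M$ disjoint lanes of each station such that all heads, over all stations, are distinct.

Fix $u$. Consider the digraph on $V_{u^+}$ and the vertices private to $u$, with an arc from each private vertex to each of its neighbours in this set. The lanes of $u$ are its directed paths from $V_u$ to $V_{u^+}$. So the sets of heads of disjoint lanes of $u$ are the independent sets of a matroid on $V(G)$, namely a gammoid. Let $\rho_u$ be its rank function.

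Suppose that the matroid union condition fails for a set $Z_0$. Let $F$ be the set of stations $u$ with $\rho_u(V(G)\setminus Z_0)<M$. Then
$$|Z_0|+\sum_{u\in F}\rho_u(V(G)\setminus Z_0)<M|F|.$$
By Menger's theorem, for each $u\in F$ some set of $\rho_u(V(G)\setminus Z_0)$ vertices meets every lane of $u$ whose head is outside $Z_0$. The union of these sets with $Z_0$ is a set $Z$ such that
$$|Z|<M|F|\quad\text{and}\quad Z\text{ meets every lane of every }u\in F. \tag{2}$$

For each $u\in F$, delete from $T$ the edge between $u$ and its parent. Call the resulting components *parts*, and let $A_u$ be the part whose highest node is $u$.

If $A_u$ contains no heavy station, apply Proposition 3.2(b) to a lowest station in $A_u$. This shows that at least two parts lie immediately below $A_u$. A nonempty rooted forest has more leaves than vertices with at least two children. Hence at least $|F|/2$ of the parts $A_u$ contain a heavy station $t$, and each of these contains $X(t)$.

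Let $f(Q)$ be the number of parts $A_u$ with $u\in F$ that a member $Q$ visits. For a random member $Q$ we have shown that
$$\mathbb E f(Q)\ge\theta|F|/2. \tag{3}$$

We claim that $f(Q)\le5z$, where $z=|Z\cap V(Q)|$. By (2), no component of $Q-Z$ covers a whole spine $S_u$ with $u\in F$.

If $z=0$, then $Q$ is such a component and covers $r$. It therefore covers no node of any $A_u$, and $f(Q)=0$.

Suppose that $z\ge1$. The path of $T$ between two distinct stations $u,u'\in F$ contains $S_u$ or $S_{u'}$. So a component of $Q-Z$ covers at most one station of $F$. It therefore covers at most one deleted edge, and covers nodes of at most two parts. There are at most $z+1\le2z$ such components. The tops of the vertices in $Z\cap V(Q)$ account for at most $z$ further parts. This proves the claim.

Combining the claim with (2) and (3) gives
$$\theta|F|/2\ \le\ 5\varepsilon|Z|\ <\ 5\varepsilon M|F|.$$
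This contradicts $10\varepsilon M<\theta$. So the lanes with distinct heads exist.

Shorten each lane of each station $u$, keeping its head, so that only its first vertex lies in $V_u$. A vertex shared by two lanes must be the head of one and a private vertex of the other. By Proposition 3.2(a), a vertex that is private to $u$ and covers some station must cover $u$. Since every head covers a station, only the first vertex of a lane can be the head of another lane.

Thus each lane meets at most two others, one at its first vertex and one at its head. Divide the lanes of each station into 321 classes of size four. Haxell's theorem, applied to the intersection graph of the lanes, gives the lemma. ∎

**Lemma 6.2.** *There are pairwise disjoint routes, 161 for each spine, with the windows and keys described in Section 5 and satisfying (R1) and (R2).*

*Proof.* Fix $u$, and let $W$ be the set of vertices on its 321 lanes from Lemma 6.1. These sets are disjoint for different stations. Every edge of $S_u$ is covered by at least 321 vertices of $W$.

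We extract 161 routes from $W$, one after another. To extract a route, start at $c_0=u$. Given $c_{i-1}\ne u^+$, choose an unused vertex $v_i\in W$ that covers $c_{i-1}$ and reaches as high as possible on $S_u$. Let $c_i$ be the highest node of $S_u$ that $v_i$ covers. Stop on reaching $u^+$.

As long as each step moves upwards, the choice of $v_i$ ensures that no $v_j$ with $j>i$ covers $c_{i-1}$. An edge between $c_{i-1}$ and $c_i$ is therefore covered, within this route, only by $v_i$ and possibly $v_{i+1}$. So the earlier routes have used at most $2\cdot160=320$ of the vertices covering any given edge. An unused one remains, and each step does move upwards.

Call the first 80 routes coarse and the last 80 fine. Let the 81st route supply the keys $w_i$ and the nodes $b_i$.

For (R1), let $v$ be a coarse vertex, chosen at a node $c\ne u^+$. Take $i$ such that $c$ lies in the window from $b_{i-1}$ to $b_i$ and $c\ne b_i$. The key $w_i$ covers $c$ and was unused when $v$ was chosen. So $v$ reaches at least as high as $w_i$, and hence covers $b_i$.

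For (R2), every fine vertex was unused when $w_i$ was chosen. If it covers $b_{i-1}$, it therefore reaches no higher than $b_i$ on $S_u$. ∎

## 7 Concluding remarks

The proof needs only the bags at stations and along spines to be cliques. This gives an extension that includes chordal graphs, partial $k$-trees, and graphs obtained by gluing these along cliques.

**Theorem 7.1.** *Let $w\geq 1$, and suppose that $G$ has a tree decomposition in which every bag is a clique or has at most $w$ vertices. Let $\mathcal L$ be as in Section 2. Then every distribution on $\mathcal L$ has a vertex with $p(v)\ge\min\{\varepsilon,\theta/w\}$.*

*Proof.* Suppose not, and choose the root and the stations as in Section 3. Let $t$ be a station or a node of a spine. Then $t=r$, or some heavy station lies at or below $t$. Every member covers $r$, so a random member covers $t$ with probability at least $\theta$. Since $p(v)<\theta/w$ for all $v$, the bag $V_t$ has more than $w$ vertices and is a clique. Sections 4 to 6 now apply unchanged. ∎

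We have not tried to optimize the constants. Our results do not give a bounded set that meets all members, and they do not settle the fractional problem in general graphs. The obstacle there is that an Euler tour through bags that are not cliques need not yield a cycle. We nevertheless expect the following.

**Conjecture 7.2.** *There is a constant $c>0$ such that, for every probability distribution on the longest paths of a connected graph, or on the longest cycles of a 2-connected graph, some vertex has probability at least $c$.*

Applied to the uniform distribution, this would imply the theorem of Ma and Zhao [11] that connected vertex-transitive graphs have cycles of linear length.
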